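\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
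\newcommand{\EZ}{\mathrm{E}_Z}
\newcommand{\mutwo}{\bm{\mu}_2}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title[O'Grady's exceptional divisor and Markman's bundle]{O'Grady's exceptional divisor \\ and Markman's vector bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$, $n\ge3$, be the moduli space of semistable sheaves on a K3 surface with Mukai vector $2(1,0,1-n)$. In O'Grady's resolution of $M_n$, one exceptional divisor dominates the singular locus. Martinelli proved that it is the quotient by an involution of a blown-up incidence variety. We give a short proof of this theorem. The point is that the relevant normal bundle is determined by its restriction to an open set, where it is classically known, and by its splitting type on a family of lines.
\end{abstract}

\maketitle

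\section{Introduction}

\subsection*{Motivation}
A moduli space of sheaves on a K3 surface with non-primitive Mukai vector is usually singular. In dimension ten, O'Grady \cite{OG99} found a crepant resolution of one such space, and with it a new hyper-K\"ahler manifold. The analogous spaces of higher dimension have no crepant resolution \cite{CK,KLS}. Whether they have a categorical one is the question that led Martinelli \cite{Mar} to study the global geometry of the exceptional divisors in O'Grady's resolutions. Our aim is to reach his main result by a much shorter route.

\subsection*{O'Grady's examples}
Let $X$ be a complex projective K3 surface and let $n\ge3$. Let $M_n$ be the moduli space of sheaves on $X$ with Mukai vector $2(1,0,1-n)$ that are semistable for a generic polarisation. Its singular points are the sums $I_{Z_1}\oplus I_{Z_2}$ with $Z_1,Z_2\in X^{[n]}$; they form a copy of $\mathrm S^2X^{[n]}$.

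Three blow-ups produce O'Grady's resolution $\wh M_n\to M_n$. Two of its exceptional divisors, $\wh\Omega$ and $\wh\Delta$, lie over the diagonal of $\mathrm S^2X^{[n]}$. The third, $\wh\Sigma$, dominates $\mathrm S^2X^{[n]}$. The first two can be blown down \cite{OG97}, which leaves a resolution $\wt M_n\to M_n$ with a single exceptional divisor $\wt\Sigma$.

\subsection*{Results}
Let $\cX$ be the blow-up of the diagonal in $X^{[n]}\times X^{[n]}$, with exceptional divisor $E$. By work of Markman \cite{Mk}, the spaces $\Ext^1(I_{Z_1},I_{Z_2})$ for $Z_1\neq Z_2$ extend to a vector bundle $V$ on $\cX$. Set
\[
\II=\{([v],[\xi])\mid \xi(v)=0\}\subset\PP(V)\times_\cX\PP(V^\vee),\qquad \JJ=\II\times_\cX E.
\]
Exchanging $Z_1$ and $Z_2$ defines an action of $\mutwo$ on $\II$ (see Section~\ref{sec:markman}). Write $\wh\II\to\II$ for the blow-up of the fixed locus $\II^{\mutwo}$, $\wh\EE$ for its exceptional divisor, and $\wh\JJ$ for the strict transform of $\JJ$.

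\begin{theorem}[{Martinelli \cite[Theorems 1.2 and 6.1]{Mar}}]\label{thm:main}
There is an isomorphism $\wh\Sigma\simeq\wh\II/\mutwo$ over $\mathrm S^2X^{[n]}$. It restricts to isomorphisms of schemes
\[
\wh\Sigma\cap\wh\Delta\simeq\wh\EE/\mutwo,\qquad
\wh\Sigma\cap\wh\Omega\simeq\wh\JJ/\mutwo,\qquad
\wh\Sigma\cap\wh\Delta\cap\wh\Omega\simeq(\wh\EE\cap\wh\JJ)/\mutwo.
\]
\end{theorem}

Away from the diagonal, this description goes back to O'Grady \cite[Section 1.4]{OG99} and Choy--Kiem \cite[Proposition 3.2]{CK}. The difficulty is to identify, across $E$, the normal cone to the centre of the second blow-up. In \cite[Section 5]{Mar} this is done by direct computation. The cotangent sheaf of the Quot scheme is written as a relative Ext-sheaf and followed through the first blow-up, using local models supplied by formality. Two four-term exact sequences are then compared, and the order of vanishing of the Yoneda pairing along $E$ is determined.

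We replace these computations by a uniqueness argument. The divisor $E$ is covered by lines on which it has negative degree. So an isomorphism over $\cX\setminus E$ between two vector bundles that are trivial on these lines can have no pole along $E$ (Lemma~\ref{lem:extension}). Markman's bundle has this property, and so does a twist of the normal bundle, by linear algebra inside one fibre of the first blow-up (Lemma~\ref{lem:lines}). The equation of the normal cone and the group action then extend across $E$ by density. Finally, we recognise both the stable locus and the centre of the third blow-up from their stabilisers, so that no explicit invariant theory is needed.

The idea behind Lemma~\ref{lem:extension} is not new. It is an elementary case of the uniqueness of semistable extensions, due to Langton \cite{La} and developed for exceptional divisors by Chen and Sun \cite[Theorem 1.4]{CS}. We also borrow from \cite{CK,Mar} the device of taking two commuting quotients in either order. No result of \cite{Mar} is used. What we take from O'Grady, Choy--Kiem and Markman is stated in Sections~\ref{sec:ogrady}, \ref{sec:markman} and \ref{sec:contractions}; their work is the starting point of \cite{Mar} as well.

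The description of $\wt\Sigma$, obtained in \cite{Mar} through Mori theory, follows from Theorem~\ref{thm:main} by Stein factorisation.

\begin{corollary}[{cf.\ \cite[Theorem 1.4]{Mar}}]\label{cor:tilde}
The divisor $\wh\EE$, and then the image of $\wh\JJ$, can be contracted $\mutwo$-equivariantly. The resulting normal projective variety $\wt\II$ satisfies $\wt\II/\mutwo\simeq\wt\Sigma$.
\end{corollary}

We do not revisit the complementary results of \cite{Mar}, which describe $\wh\Delta$ and present these two contractions as explicit blow-ups.

\subsection*{Plan of the paper}
Section~\ref{sec:ogrady} recalls O'Grady's construction. Section~\ref{sec:markman} introduces $V$ and proves the extension lemma. In Section~\ref{sec:second} we determine the exceptional divisor of the second blow-up. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:tilde} in Section~\ref{sec:contractions}.

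\subsection*{Notation and conventions}
Schemes are of finite type over $\CC$, points are closed, and intersections and fibres are scheme-theoretic. Projective bundles parametrise lines. If $A$ is a smooth subscheme of a possibly singular scheme $B$, its \emph{normal space} at $a$ is the quotient $\mathrm T_{B,a}/\mathrm T_{A,a}$ of Zariski tangent spaces. It is dual to the fibre of the conormal sheaf, and contains the fibre of the normal cone. We use freely that the fixed scheme of a finite group acting on a smooth scheme is smooth.

For $Z\in X^{[n]}$, we write $\EZ=\Ext^1(I_Z,I_Z)$ for the tangent space of $X^{[n]}$ at $Z$. It has dimension $2n$ and carries Mukai's symplectic form $\omega$. The fibre of $E\to X^{[n]}$ over $Z$ is $\PP(\EZ)$, and $\cO(E)$ restricts to $\cO(-1)$ on it. We put $\cX^\circ=\cX\setminus E$. The exchange of the two factors lifts to an involution $\wt\iota$ of $\cX$, which is the identity on $E$.

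\section{O'Grady's desingularisation}\label{sec:ogrady}

This section only recalls known results.

\subsection{The Quot scheme}
We have $M_n=Q^{ss}\sslash G$, where $G=\mathrm{PGL}(N)$ and $Q^{ss}$ is open in a Quot scheme. A point $x\in Q^{ss}$ is a semistable quotient $\cO_X(-k)^{\oplus N}\to F_x$ inducing an isomorphism $\CC^N\simeq\mathrm H^0(F_x(k))$; here $k\gg0$ is fixed. Let
\[
\kappa\colon\mathrm T_{Q^{ss},x}\to\Ext^1(F_x,F_x)
\]
be the Kodaira--Spencer map. Let $\Omega_Q\subset Q^{ss}$ be the closed locus where $F_x\simeq I_Z^{\oplus2}$ for some $Z$. Let $\Sigma_Q^\circ$ be the locus where $F_x\simeq I_{Z_1}\oplus I_{Z_2}$ with $Z_1\neq Z_2$, and $\Sigma_Q$ its closure. All three are given the reduced structure.

Fix a basis $w_0,w_1,w_2$ of $\mathfrak{sl}_2$ with $w_0=\diag(1,-1)$, and write $(e_0,e_1,e_2)$ for the tensor $\sum e_i\otimes w_i\in\EZ\otimes\mathfrak{sl}_2$.

\begin{proposition}[{\cite[Propositions 1.4.1 and 1.5.1]{OG99}}]\label{prop:cones}
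The loci $\Sigma_Q^\circ$ and $\Omega_Q$ are smooth.
\begin{enumerate}
\item Let $x\in\Sigma_Q^\circ$ and choose $F_x\simeq I_{Z_1}\oplus I_{Z_2}$. The off-diagonal part of $\kappa$ identifies the normal space of $\Sigma_Q^\circ$ at $x$ with $\Ext^1(I_{Z_1},I_{Z_2})\oplus\Ext^1(I_{Z_2},I_{Z_1})$. The fibre of the normal cone is the quadric $\{(e_{12},e_{21})\mid e_{12}\cup e_{21}=0\}$.
\item Let $x\in\Omega_Q$ and choose $F_x\simeq I_Z^{\oplus2}$, so that $\Ext^1(F_x,F_x)=\EZ\otimes\mathfrak{gl}_2$. The traceless part of $\kappa$ identifies the normal space of $\Omega_Q$ at $x$ with $\EZ\otimes\mathfrak{sl}_2$. The fibre of the normal cone is defined by the three equations $\omega(e_i,e_j)=0$, $i<j$.
\end{enumerate}
\end{proposition}

\subsection{The first blow-up}
Let $\pi_R\colon R\to Q^{ss}$ be the blow-up of $\Omega_Q$, with exceptional divisor $\Omega_R$, and let $\Sigma_R$ be the strict transform of $\Sigma_Q$. In the situation of Proposition~\ref{prop:cones}(2),
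\begin{equation}\label{eq:fibre}
\pi_R^{-1}(x)=\{[e_0:e_1:e_2]\in\PP(\EZ\otimes\mathfrak{sl}_2)\mid\omega(e_i,e_j)=0\text{ for all }i,j\}.
\end{equation}
On this blow-up and on the next two, (semi)stability refers to Kirwan's linearisations; see \cite[Section 3]{Ki} and \cite[Theorem 1.1.2]{OG99}.

Let $u\colon U\to\cX$ be the principal $G$-bundle of bases, up to scalar, of $\mathrm H^0((I_{Z_1}\oplus I_{Z_2})(k))$. It is pulled back from $X^{[n]}\times X^{[n]}$. A point of $U$ amounts to a triple $(y,x,\phi)$, where $y\in\cX$ lies over $(Z_1,Z_2)$, $x\in Q^{ss}$, and $\phi\colon F_x\to I_{Z_1}\oplus I_{Z_2}$ is an isomorphism up to scalar.

Let $K=\CC^\times\rtimes\mutwo$ be the normaliser of the diagonal torus in $\mathrm{PGL}(2)$; it is isomorphic to $\mathrm O(2)$. It acts freely on $U$, commuting with $G$. Namely, $\lambda\in\CC^\times$ multiplies the summand $I_{Z_2}$ by $\lambda$, while the generator $\tau$ of $\mutwo$ exchanges the summands and sends $y$ to $\wt\iota(y)$.

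\begin{proposition}[{\cite[Propositions 1.7.1 and 1.7.10]{OG99}}]\label{prop:SigmaR}\leavevmode
\begin{enumerate}
\item The schemes $\Sigma_R^{ss}$ and $\Sigma_R^{ss}\cap\Omega_R$ are smooth.
\item The normal cone to $\Sigma_R^{ss}$ in $R$ is a locally trivial fibration, whose fibre is the cone over a smooth quadric in $\PP^{4n-5}$.
\item The morphism $U\to Q^{ss}$, $(y,x,\phi)\mapsto x$, lifts to a $G$-equivariant morphism $h\colon U\to\Sigma_R^{ss}$, which is a good quotient by $K$.
\end{enumerate}
\end{proposition}

Since $K$ acts freely, $h$ is a principal $K$-bundle by Luna's slice theorem \cite{Lu}. By (2), the normal spaces of $\Sigma_R^{ss}$ in $R$ form a vector bundle $\cN_R$ of rank $4n-4$.

\subsection{The second and third blow-ups}
Let $\pi_S\colon S\to R$ be the blow-up of $\Sigma_R$, with exceptional divisor $\Sigma_S$. The tensors of rank at most two in the fibres \eqref{eq:fibre} form a subvariety of $\Omega_R$; let $\Delta_S\subset S$ be its strict transform. Let $\pi_T\colon T\to S$ be the blow-up of $\Delta_S$, with exceptional divisor $\Delta_T$. Let $\Omega_T,\Sigma_T\subset T$ be the strict transforms of $\Omega_R,\Sigma_S$.

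\begin{proposition}[{\cite[Theorem 1.1.2 and Section 1.8]{OG99}}]\label{prop:stable}\leavevmode
\begin{enumerate}
\item We have $S^{ss}=S^s\subset\pi_S^{-1}(R^{ss})$ and $T^{ss}=T^s=\pi_T^{-1}(S^s)$.
\item The schemes $S^s$ and $\Delta_S^s$ are smooth.
\item Points of $S^s$ outside $\Sigma_S\cup\Delta_S$ have trivial stabiliser in $G$. The stabiliser of a point of $\Sigma_S^s$ has order $4$ if the point lies on $\Delta_S$, and order $2$ otherwise.
\end{enumerate}
\end{proposition}

O'Grady's resolution and its exceptional divisors are the geometric quotients
\[
\wh M_n=T^s/G,\qquad\wh\Omega=\Omega_T^s/G,\qquad\wh\Sigma=\Sigma_T^s/G,\qquad\wh\Delta=\Delta_T^s/G.
\]
By \cite[Proposition 3.2]{CK}, these three divisors are smooth, they have normal crossings, and any two of them meet.

\section{Markman's vector bundle}\label{sec:markman}

Let $\cI_1,\cI_2$ be the two universal ideal sheaves on $X^{[n]}\times X^{[n]}\times X$. Pull back the relative Ext-sheaf $\mathcal Ext^1(\cI_1,\cI_2)$ from $X^{[n]}\times X^{[n]}$ to $\cX$, twist it by $\cO(E)$, and let $V$ be its quotient by torsion. On $E$, let $\cL$ be the tautological line subbundle and $\cL^\perp$ its $\omega$-orthogonal.

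\begin{proposition}[{\cite[Proposition 4.1]{Mk}}]\label{prop:markman}
The sheaf $V$ is locally free of rank $2n-2$, and $V|_E\simeq\cL^\perp/\cL$.
\end{proposition}

For $Z_1\ne Z_2$, the group $\Ext^i(I_{Z_1},I_{Z_2})$ vanishes unless $i=1$. By base change and Serre duality, the fibres of $V$ and $V^\vee$ at $(Z_1,Z_2)\in\cX^\circ$ are therefore $\Ext^1(I_{Z_1},I_{Z_2})$ and $\Ext^1(I_{Z_2},I_{Z_1})$. Two elements $e_{12}$ and $e_{21}$ of these fibres pair to zero if and only if $e_{12}\cup e_{21}=0$.

\subsection{Extension across $E$}
Call a line $\ell=\PP(\Pi)\subset\PP(\EZ)$ \emph{symplectic} if $\omega|_\Pi\neq0$, so that $\EZ=\Pi\oplus\Pi^\perp$. Every point of $\PP(\EZ)$ lies on such a line. Consider the following condition on a vector bundle over $\cX$:
\begin{equation}\label{eq:star}
\text{for general $Z$, it is trivial on every symplectic line of $\PP(\EZ)$.}\tag{$*$}
\end{equation}
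The bundle $V$ satisfies \eqref{eq:star}. Indeed, the natural map $\Pi^\perp\otimes\cO_\ell\to(\cL^\perp/\cL)|_\ell$ is injective on fibres, and both sides have rank $2n-2$.

\begin{lemma}\label{lem:extension}
Let $\cF$ and $\cG$ be vector bundles on $\cX$ satisfying \eqref{eq:star}. Then every isomorphism $\psi\colon\cF|_{\cX^\circ}\to\cG|_{\cX^\circ}$ extends to an isomorphism $\cF\to\cG$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ has a pole of order $m>0$ along $E$. Then it defines a section of $\mathcal Hom(\cF,\cG)(mE)$ that does not vanish identically on $E$. For general $Z$, this bundle restricts to a sum of copies of $\cO(-m)$ on each symplectic line of $\PP(\EZ)$. Hence the section vanishes on $\PP(\EZ)$ for general $Z$, a contradiction. So $\psi$ is regular on $\cX$, and for the same reason so is $\psi^{-1}$.
\end{proof}

\subsection{The involution}
Over $\cX^\circ$, the description of the fibres above gives an isomorphism $\wt\iota^*V\simeq V^\vee$, which extends to $\cX$ by Lemma~\ref{lem:extension}. It induces an automorphism of the smooth irreducible variety $\II$, given over $\cX^\circ$ by
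\begin{equation}\label{eq:involution}
(Z_1,Z_2,[e_{12}],[e_{21}])\longmapsto(Z_2,Z_1,[e_{21}],[e_{12}]).
\end{equation}
This involution defines the $\mutwo$-action in Theorem~\ref{thm:main}. Its fixed locus is contained in $\JJ$.

\begin{remark}
The fixed locus is easily made explicit, although we shall not need this. On $\PP(\EZ)$, the bundle $V$ is a null correlation bundle, hence simple \cite[Chapter I, Section 4.2]{OSS}. There the isomorphism $\wt\iota^*V\simeq V^\vee$ must be a multiple of the one induced by $\omega$. So $\II^{\mutwo}$ is the diagonal $\PP(\cL^\perp/\cL)\subset\JJ$.
\end{remark}

\section{The exceptional divisor of the second blow-up}\label{sec:second}

Set $P=\pi_S^{-1}(\Sigma_R^{ss})$. By Propositions~\ref{prop:SigmaR}(2) and \ref{prop:stable}(1), this is a smooth quadric bundle in $\PP(\cN_R)$, and it contains $\Sigma_S^s$ as an open subset. The pullbacks of $\cN_R$ and $P$ along $h$ are $G\times K$-equivariant. They descend along the principal $G$-bundle $u$ to a $K$-equivariant vector bundle $\cN$ on $\cX$ and a $K$-invariant smooth quadric bundle $\cQ\subset\PP(\cN)$. Thus
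\begin{equation}\label{eq:descent}
h^*\cN_R=u^*\cN,\qquad Y:=U\times_{\Sigma_R^{ss}}P=U\times_\cX\cQ .
\end{equation}

\subsection{The normal bundle}

\begin{lemma}\label{lem:lines}
The bundle $\cN(E)$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
We first compute $h$ at a point $([e],x,\phi)$ of $U$, where $[e]\in\PP(\EZ)$. Take a smooth curve germ through this point, transverse to $u^{-1}(E)$. Its image in $X^{[n]}\times X^{[n]}$ has velocity $(e',e'')$, with $e'-e''$ a non-zero multiple of $e$. Its image in $Q^{ss}$ has Kodaira--Spencer class $\diag(e',e'')$, whose traceless part is $\frac12(e'-e'')\otimes w_0$. So, in the coordinates \eqref{eq:fibre} defined by $\phi$,
\begin{equation}\label{eq:h}
h([e],x,\phi)=[e:0:0].
\end{equation}
A change of $\phi$ acts on $\mathfrak{sl}_2$ by conjugation, and so preserves the rank of a tensor. As $h$ is surjective, all points of $\Sigma_R^{ss}\cap\pi_R^{-1}(x)$ are tensors of rank one.

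This intersection is a fibre of $\Sigma_R^{ss}\cap\Omega_R\to\Omega_Q$. By Proposition~\ref{prop:SigmaR}(1) and generic smoothness, it is reduced for general $x$. So for general $Z$ we may fix $x$ and $\phi\colon F_x\simeq I_Z^{\oplus2}$ such that the equations
\begin{equation}\label{eq:segre}
e_0\wedge e_1=e_0\wedge e_2=0
\end{equation}
hold on the \emph{scheme} $\Sigma_R^{ss}\cap\pi_R^{-1}(x)$. The map $[e]\mapsto([e],x,\phi)$ is a section of $u$ over $\PP(\EZ)$. By \eqref{eq:descent} and \eqref{eq:h}, it identifies $\cN|_{\PP(\EZ)}$ with the pullback of $\cN_R$ along $[e]\mapsto[e:0:0]$.

Let $\ell=\PP(\Pi)$ be a symplectic line in $\PP(\EZ)$. For $0\neq e\in\Pi$ and $a_1,a_2\in\Pi^\perp$, the $\CC[t]/(t^2)$-valued point
\[
[e:ta_1:ta_2]
\]
satisfies the equations \eqref{eq:fibre}. It is thus a tangent vector to $\pi_R^{-1}(x)\subset R$ at $[e:0:0]$. This vector is linear in $(a_1,a_2)$ and homogeneous of degree $-1$ in $e$. Taking its class in the normal space, we get a homomorphism
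\[
(\Pi^\perp\oplus\Pi^\perp)\otimes\cO_\ell(1)\longrightarrow\cN|_\ell .
\]
If the vector is tangent to $\Sigma_R$, then it is tangent to $\Sigma_R^{ss}\cap\pi_R^{-1}(x)$, and \eqref{eq:segre} gives $a_1,a_2\in\CC e\cap\Pi^\perp=0$. So the homomorphism is injective on fibres. Both bundles have rank $4n-4$, hence it is an isomorphism. Since $\cO(E)|_\ell\simeq\cO_\ell(-1)$, the bundle $\cN(E)|_\ell$ is trivial.
\end{proof}

\subsection{The normal cone}
The next statement recovers \cite[Propositions 5.7 and 5.10]{Mar}.

\begin{proposition}\label{prop:normal}
There is an isomorphism $\cN(E)\simeq V\oplus V^\vee$ under which
\[
\cQ=\{[v:\xi]\in\PP(V\oplus V^\vee)\mid\xi(v)=0\}.
\]
An element $\lambda\in\CC^\times\subset K$ acts on $\cQ$ by $[v:\xi]\mapsto[\lambda v:\lambda^{-1}\xi]$. Over $\cX^\circ$, the element $\tau$ acts by $(Z_1,Z_2,[e_{12}:e_{21}])\mapsto(Z_2,Z_1,[e_{21}:e_{12}])$.
\end{proposition}

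\begin{proof}
Over $\cX^\circ$ this is Proposition~\ref{prop:cones}(1) in families, as in \cite[Section 4]{CK}. In detail, $U^\circ=u^{-1}(\cX^\circ)$ maps to $\Sigma_Q^\circ$, near which $\pi_R$ is an isomorphism. On $U^\circ\times X$, the universal quotient sheaf is $\cI_1\oplus\cI_2$ up to a line bundle from $U^\circ$. The off-diagonal part of the Kodaira--Spencer map of the universal quotient is therefore a $G$-equivariant homomorphism $h^*\cN_R\to u^*(V\oplus V^\vee)$ on $U^\circ$. By Proposition~\ref{prop:cones}(1), it is bijective on fibres and takes the normal cone to $\{\xi(v)=0\}$. The group $K$ acts by changing $\phi$, hence by conjugation on $\Ext^1(F_x,F_x)$; this gives the two stated formulas.

By descent we obtain an isomorphism $\cN\simeq V\oplus V^\vee$ over $\cX^\circ$. By Lemmas~\ref{lem:extension} and \ref{lem:lines}, it extends to an isomorphism $\cN(E)\simeq V\oplus V^\vee$ over $\cX$. The smooth quadric bundles $\cQ$ and $\{\xi(v)=0\}$ are integral closed subschemes of $\PP(V\oplus V^\vee)$ that agree over $\cX^\circ$, so they are equal. The formula for the $\CC^\times$-action holds on a dense open set, hence everywhere.
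\end{proof}

\subsection{Stabilisers and stability}
Let $\cQ^*\subset\cQ$ be the open set where $v\neq0$ and $\xi\neq0$. Its complement is the fixed locus of $\CC^\times$, so it is $K$-invariant. The morphism
\[
\cQ^*\to\II,\qquad[v:\xi]\mapsto([v],[\xi]),
\]
is a principal bundle under $\CC^\times/\{\pm1\}$; note that $-1$ acts trivially on $\cQ$. It intertwines $\tau$ with the involution of $\II$, because by \eqref{eq:involution} it does so over $\cX^\circ$. Let $Y^*\subset Y$ be the preimage of $\cQ^*$. Then the composite $q\colon Y^*\to\II$ is a principal bundle under $G\times(\CC^\times/\{\pm1\})$.

\begin{proposition}\label{prop:roof}
The open set $Y^*$ is the preimage of $\Sigma_S^s\subset P$, so it is a principal $K$-bundle $p\colon Y^*\to\Sigma_S^s$. Moreover, $p^{-1}(\Sigma_S^s\cap\Delta_S)$ and $q^{-1}(\II^{\mutwo})$ have the same points.
\end{proposition}

\begin{proof}
Consider a point of $Y$, with images $z\in P$ and $c\in\cQ$. By \eqref{eq:descent}, $Y$ is a principal $K$-bundle over $P$ and a principal $G$-bundle over $\cQ$. So the stabiliser of our point in $G\times K$ projects isomorphically onto each of the stabilisers $G_z$ and $K_c$. In particular, $G_z\simeq K_c$.

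If $c\notin\cQ^*$, then $K_c$ is infinite and $z$ is not stable. Hence the preimage $Y'$ of $\Sigma_S^s$ lies in $Y^*$. Being open and $G\times K$-invariant, it equals $q^{-1}(\II')$ for a $\mutwo$-invariant open subset $\II'\subset\II$. Therefore
\[
\Sigma_S^s/G\simeq Y'/(G\times K)\simeq\II'/\mutwo .
\]
The left-hand side is projective because $S^s=S^{ss}$, and non-empty because $\wh\Sigma$ is. The right-hand side is open in the irreducible variety $\II/\mutwo$. Thus $\II'=\II$ and $Y'=Y^*$.

For $c\in\cQ^*$, the group $K_c$ is an extension by $\{\pm1\}$ of the stabiliser in $\mutwo$ of the image of $c$ in $\II$. So $K_c$ has order $4$ exactly when this image lies in $\II^{\mutwo}$. By Proposition~\ref{prop:stable}(3), $G_z$ has order $4$ exactly when $z\in\Delta_S$.
\end{proof}

\section{\texorpdfstring{Global description of $\wh\Sigma$}{Global description of the divisor}}\label{sec:proof}

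It remains to carry out the third blow-up. For this we need to know that its centre cuts out a reduced subscheme of $\Sigma_S^s$.

\begin{lemma}\label{lem:smooth}
The scheme $\Sigma_S^s\cap\Delta_S$ is smooth.
\end{lemma}

\begin{proof}
Let $z$ be one of its points, and let $\cV\subset S^s$ be an \'etale slice at $z$ \cite{Lu}. Thus $\cV$ is invariant under the finite group $G_z$, the stabiliser of each point of $\cV$ is contained in $G_z$, and $G\times\cV\to S^s$ is \'etale. In particular, $\cV$, $\cV\cap\Sigma_S$ and $\cV\cap\Delta_S$ are smooth. It suffices to show that $\cV\cap\Sigma_S\cap\Delta_S$ is smooth at $z$.

By Proposition~\ref{prop:stable}(3), every point of the divisor $\cV\cap\Sigma_S$ has a non-trivial stabiliser. As $G_z$ is finite, a single element $\gamma\neq1$ of $G_z$ fixes pointwise the component of this divisor through $z$. The fixed scheme $\cV^\gamma$ is smooth, and by the same proposition it is nowhere dense in $\cV$. So $\cV^\gamma=\cV\cap\Sigma_S$ near $z$. Hence $\cV\cap\Sigma_S\cap\Delta_S$ coincides near $z$ with the fixed scheme $(\cV\cap\Delta_S)^\gamma$, which is smooth.
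\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:stable}(1), $\Sigma_T^s$ is the blow-up of $\Sigma_S^s$ along $\Sigma_S^s\cap\Delta_S$. Consider the two principal bundles
\[
\Sigma_S^s\xleftarrow{\ p\ }Y^*\xrightarrow{\ q\ }\II .
\]
The centres $\Sigma_S^s\cap\Delta_S$ and $\II^{\mutwo}$ are smooth, the first by Lemma~\ref{lem:smooth}. Their preimages in $Y^*$ are therefore reduced, and by Proposition~\ref{prop:roof} they are the same subscheme. Let $\wh Y$ be the blow-up of $Y^*$ along this subscheme. Since blowing up commutes with flat base change,
\[
Y^*\times_{\Sigma_S^s}\Sigma_T^s\;\simeq\;\wh Y\;\simeq\;Y^*\times_\II\wh\II,
\]
equivariantly for $G\times K$. Hence $\wh Y/K\simeq\Sigma_T^s$ and $\wh Y/(G\times\CC^\times)\simeq\wh\II$, and so
\[
\wh\Sigma=\Sigma_T^s/G\;\simeq\;\wh Y/(G\times K)\;\simeq\;\wh\II/\mutwo .
\]
On both sides, the morphism to $\mathrm S^2X^{[n]}$ is induced by $\wh Y\to\cX$.

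We turn to the intersections. By construction, the isomorphism matches the exceptional divisors of the two blow-ups, so $\wh\Sigma\cap\wh\Delta$ and $\wh\EE/\mutwo$ have the same points. Next, $\wh\Sigma\cap\wh\Omega$ is a non-empty divisor in $\wh\Sigma$. It lies over the diagonal, hence in $(\wh\JJ\cup\wh\EE)/\mutwo$. By the normal crossing property, none of its components lies in $\wh\Delta$. As $\JJ$ is irreducible, $\wh\Sigma\cap\wh\Omega$ and $\wh\JJ/\mutwo$ have the same points. This proves the three remaining isomorphisms at the level of sets.

All the schemes involved are reduced. For the intersections in $\wh M_n$, this is again the normal crossing property. The schemes $\wh\EE$, $\wh\JJ$ and $\wh\EE\cap\wh\JJ$ are smooth because $\II^{\mutwo}\subset\JJ\subset\II$ are, so their quotients are reduced as well.
\end{proof}

\section{\texorpdfstring{Contractions of $\wh\II$}{Contractions}}\label{sec:contractions}

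By \cite[Propositions 3.0.3 and 3.0.4]{OG97}, there are morphisms $\wh M_n\to\ol M_n\to\wt M_n$ of smooth projective varieties over $M_n$, as follows. The first is the blow-up of a smooth subvariety $\ol\Delta$ of codimension $3$, with exceptional divisor $\wh\Delta$. The second is the blow-up of a smooth subvariety $\wt\Omega$ of codimension $6$, whose exceptional divisor is the image $\ol\Omega$ of $\wh\Omega$. Let $\ol\Sigma\subset\ol M_n$ and $\wt\Sigma\subset\wt M_n$ be the images of $\wh\Sigma$.

\begin{proof}[Proof of Corollary~\ref{cor:tilde}]
Starting from the double cover $\wh\II\to\wh\Sigma$ of Theorem~\ref{thm:main}, form the Stein factorisations
\[
\wh\II\xrightarrow{\ g\ }\ol\II\longrightarrow\ol\Sigma,\qquad\ol\II\xrightarrow{\ f\ }\wt\II\longrightarrow\wt\Sigma .
\]
The projective varieties $\ol\II$ and $\wt\II$ are the normalisations of $\ol\Sigma$ and $\wt\Sigma$ in the function field of $\II$. So $\mutwo$ acts on them, and the birational morphisms $g$ and $f$ are equivariant.

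By Theorem~\ref{thm:main}, the curves contracted by $g$ are exactly those in the fibres of $\wh\EE\to\ol\Delta$, and $g(\wh\EE)$ has codimension at least $2$. The preimage of the Cartier divisor $\ol\Omega$ in $\ol\II$ has pure codimension one and agrees with $g(\wh\JJ)$ outside $g(\wh\EE)$, so its support is $g(\wh\JJ)$. Hence the curves contracted by $f$ are exactly those in the fibres of $g(\wh\JJ)\to\wt\Omega$.

The prime divisor $\wt\Sigma$ lies in a smooth variety, so it is Cohen--Macaulay. It is smooth away from $\wt\Omega$ and the image of $\ol\Delta$, which have codimension at least $3$ in $\wt M_n$. It is thus normal by Serre's criterion, an observation also made in \cite[Section 8]{Mar}. The morphism $\wt\II/\mutwo\to\wt\Sigma$ is finite and birational, and is therefore an isomorphism.
\end{proof}

\begin{remark}
A birational morphism onto a normal projective variety is determined by the curves it contracts. The two fibrations above are those of \cite[Propositions 8.2 and 8.3]{Mar}, so $\wt\II$ is the variety constructed there.
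\end{remark}

\end{document}
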